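\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[plainpages=false]{hyperref}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{rem}[prop]{Remark}
\newtheorem{defi}[prop]{Definition}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cV}{\mathcal V}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fp}{\mathfrak p}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Supp}{Supp}

\begin{document}
\title[Equivariant $\mathbb R$-test configurations in positive complexity]
{Equivariant $\mathbb R$-test configurations of polarized $G$-varieties of positive complexity}
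\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a connected complex reductive group. Y.~Li and Z.~Li classified the equivariant normal $\RR$-test configurations of a polarized spherical $G$-variety and showed that the special ones have finitely many central fibres. We remove the sphericity assumption. In any complexity we reduce the classification to the algebra of $U$-invariants, and prove finiteness of central fibres over each valuation of $\CC(X)^B$. In complexity one we obtain a combinatorial classification over a quotient curve of any genus. There the normal central fibres are always finite in number, and so are the integral ones, apart from one explicit case over elliptic curves. A $\QQ$-Fano $G$-variety has finitely many equivariant integral central fibres if and only if its complexity is at most one.
\end{abstract}
\maketitle

\section{Introduction}

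K-stability \cite{Tian,Do} is a condition on all test configurations of a polarized variety $(X,L)$. Finitely generated real filtrations of the Kodaira ring, or $\RR$-test configurations, form a larger class, which contains the degenerations produced by the K\"ahler--Ricci flow \cite{HL,BLXZ}. The most important ones are the \emph{special} ones, whose central fibre is a normal variety. When a connected reductive group $G$ acts on $(X,L)$, one may hope to list the equivariant $\RR$-test configurations and their central fibres.

For spherical varieties this was done by Y.~Li and Z.~Li \cite{LL22}, after earlier work in \cite{Do,Del,LL21}. They describe the equivariant normal $\RR$-test configurations by concave piecewise linear functions. The special ones correspond to the points of the valuation cone, and their central fibres to its faces. In particular these central fibres are finite in number.

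This paper determines how far these results extend. Let $B\subset G$ be a Borel subgroup with unipotent radical $U$, and put $K=\CC(X)^B$. The \emph{complexity} $c(X)$ is the transcendence degree of $K$. It is zero exactly for spherical varieties. Let $\cV$ be the set of $G$-invariant real valuations of the graded Kodaira ring $R$. Every equivariant $\RR$-test configuration with integral central fibre is an element of $\cV$. We say that $v\in\cV$ \emph{lies over} a valuation $w$ of $K$ if $v|_K=hw$ for some $h>0$. These $v$ are parametrized by the part $\{h>0\}$ of a closed convex cone $\cV_w$. Those lying over the trivial valuation are called \emph{central} and form a cone $\cZ$. See Sections 2 and 3.1 for details. Our first result holds in every complexity.

\begin{thm}\label{main-1}
Let $(X,L)$ be a polarized $G$-variety and $w$ a real valuation of $K$.
\begin{enumerate}
\item Either all or none of the valuations in $\cV$ lying over $w$ are $\RR$-test configurations. The same holds for special $\RR$-test configurations.
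\item If some $\RR$-test configuration lies over $w$, then $\cV_w$ is polyhedral. The central fibre is constant on the relative interior of each face not contained in $\{h=0\}$.
\item Every central valuation is a special $\RR$-test configuration. Up to $G$-isomorphism, their central fibres are in bijection with the faces of $\cZ$.
\end{enumerate}
\end{thm}

For spherical $X$ we have $\cV=\cZ$, and (3) recovers \cite[Theorems 1.1 and 1.2]{LL22}. Our proof of Theorem \ref{main-1} uses neither coloured fans nor the uniqueness theorem for spherical homogeneous spaces.

Now let $c(X)=1$. Then $K=\CC(C)$ for a smooth projective curve $C$, and
$$R^U=\bigoplus_{u\in\omega\cap M}H^0(C,D(u)),\qquad D(u)=\sum_{x\in C}D_x(u)\,x.$$
Here $\omega\subset M_\RR$ is the cone over the moment polytope $\Delta_L$, and the $D_x$ are concave rational piecewise linear functions. The maximal domains of linearity of $D$ are called \emph{chambers}. Let $\Lambda\subset M$ be the weight lattice of $X$. For $x\in C$ consider the following conditions.
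\begin{itemize}
\item[$({\rm T}_x)$] $D(u)\sim_\QQ(\deg D(u))\,x$ for every rational $u\in\omega$.
\item[$({\rm N}_x)$] On each chamber, at most one of the linear forms $D_y$ with $y\ne x$ fails to be integral on $\Lambda$.
\end{itemize}

\begin{thm}\label{main-2}
Let $c(X)=1$ and let $v\in\cV$ lie over $\ord_x$. Then $v$ is an $\RR$-test configuration if and only if $({\rm T}_x)$ holds. It is special if and only if $C\cong\PP^1$ and $({\rm N}_x)$ holds.
\end{thm}

There is now one cone for each point of $C$, so Theorem \ref{main-1} does not yet give finiteness. Our main result decides when finiteness holds.

\begin{thm}\label{main-3}
Let $(X,L)$ be a polarized $G$-variety of complexity one.
\begin{enumerate}
\item The equivariant special $\RR$-test configurations have only finitely many central fibres, up to isomorphism of polarized $G$-varieties.
\item The same is true for all equivariant $\RR$-test configurations with integral central fibre, except when the following three conditions hold together: $C$ has genus one, $({\rm T}_x)$ holds for some $x$, and $\deg D$ is not constant on $\Delta_L$.
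\item In the exceptional case there are infinitely many integral central fibres, pairwise non-isomorphic as abstract varieties.
\end{enumerate}
\end{thm}

Proposition \ref{iso} also tells exactly when two non-central valuations have isomorphic central fibres. The bound on the complexity is sharp.

\begin{thm}\label{main-4}
Let $(X,L)$ be a polarized $G$-variety whose class group and Cox ring are finitely generated, for instance a $\QQ$-Fano $G$-variety. The integral central fibres of equivariant $\RR$-test configurations form finitely many $G$-isomorphism classes if and only if $c(X)\le1$. Moreover, for every $G$ and every $c\ge2$ there is a Fano $G$-manifold of complexity $c$ with infinitely many normal central fibres.
\end{thm}

We also extend the general classification \cite[Theorems 1.3 and 1.4]{LL22}.

\begin{thm}\label{main-5}
Let $(X,L)$ be any polarized $G$-variety. The map $\Sigma\mapsto\min_{v\in\Sigma}v$ is a bijection from the finite subsets of $\cV$ that are admissible on $R^U$ (Definition \ref{adm}) to the equivariant $\RR$-test configurations with reduced central fibre. The other equivariant normal $\RR$-test configurations are obtained from these by rounding down. If $c(X)=1$, admissibility is equivalent to the polyhedral and torsion conditions {\rm(A1)--(A3)} of Theorem \ref{class-one}.
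\end{thm}

For $c(X)\geq2$ this is a reduction to a torus action, and we do not claim a combinatorial list.

Let us describe the closest earlier work in complexity one. When $G$ is a torus and $C=\PP^1$, the normal central fibres of $\ZZ$-test configurations were determined by Ilten and S\"u\ss{} \cite{IS}, to whom condition $({\rm N}_x)$ is due. The integral ones were determined by Ilten and Manon \cite{IM}. In that case Theorems \ref{main-2} and \ref{main-3} essentially follow from their results. Rogers \cite{Ro} gave a non-normality criterion of the same type for smooth Fano $G$-varieties. For reductive $G$ and $C=\PP^1$, Li and Li \cite{LL24} classified the equivariant $\ZZ$-test configurations with integral central fibre and studied these fibres. For curves, the link between finite generation and torsion is well known \cite{An,KMM}, and Ilten and Wrobel \cite{IW} reduce multigraded finite generation to rays. Beyond these works, we treat real filtrations with reducible central fibre and curves of any genus, prove finiteness for non-abelian $G$, and find the exact limits of finiteness.

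Our methods also have known sources. The passage to $U$-invariants follows Popov \cite{Po}, and the description of invariant valuations by tails is taken from \cite{Kn} and \cite[Section 20]{Tim}. Dependence of a degeneration on a face appears in spherical settings in \cite{AB,KK,LL22}. The idea of comparing valuations through a common Khovanskii basis and a Gr\"obner fan is due to Kaveh and Manon \cite{KM}.

Section 2 contains preliminaries. Theorem \ref{main-5} is proved in Section 3, and Theorems \ref{main-1}--\ref{main-3} in Section 4. Section 5 contains Theorem \ref{main-4} and an application to iterated degenerations. A lemma on filtrations is proved in the Appendix.

\section{Preliminaries}

A \emph{polarized $G$-variety} is a normal complex projective $G$-variety $X$ with an ample $G$-linearized line bundle $L$. Its Kodaira ring is $R=\bigoplus_{k\geq0}H^0(X,L^k)$. Valuations are real and trivial on $\CC$. A $\QQ$-Fano variety is assumed to be klt.

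\subsection{Filtrations and $\RR$-test configurations}\label{sec-fil}
Let $Q$ be a finitely generated domain graded by a lattice. Assume that a linear form on this lattice, the \emph{degree}, induces an $\mathbb N$-grading with $Q_0=\CC$. The word ``homogeneous'' refers to the lattice grading. We write $Q^{(r)}$ for the subring of degrees divisible by $r$.

A \emph{filtration} is a real function $\chi$ on the non-zero homogeneous elements, extended by $\chi(0)=+\infty$, such that
$$\chi|_{\CC^*}=0,\qquad \chi(a+a')\ge\min\{\chi(a),\chi(a')\},\qquad\chi(ab)\ge\chi(a)+\chi(b),$$
where $a,a'$ lie in the same graded piece. The subspaces $\mathcal F^s=\{\chi\ge s\}$ of the graded pieces define the ring $\gr_\chi Q=\bigoplus_s\mathcal F^s/\mathcal F^{>s}$. Its non-zero homogeneous elements are the classes $\bar a\in\mathcal F^{\chi(a)}/\mathcal F^{>\chi(a)}$. We call $\chi$ \emph{finitely generated} if $\gr_\chi Q$ is. We call it a \emph{valuation} if $\chi(ab)=\chi(a)+\chi(b)$ always holds, that is, if $\gr_\chi Q$ is a domain. A valuation of $Q^{(r)}$ extends uniquely to $Q$, by $v(a)=v(a^r)/r$.

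\begin{defi}
An $\RR$-test configuration of $(X,L)$ is a finitely generated filtration $\chi$ of some $R^{(r)}$. Two are identified if they agree on a common Veronese subring. The central fibre is $\mathcal X_0=\Proj\gr_\chi R^{(r)}$. We call $\chi$ equivariant if it is $G$-invariant, and special if $\mathcal X_0$ is a normal variety.
\end{defi}

The scheme $\mathcal X_0$ is reduced, integral, or a normal variety if and only if some Veronese subring of $\gr_\chi R^{(r)}$ is reduced, a domain, or a normal domain. Two central fibres are \emph{isomorphic as polarized $G$-varieties} if, for some $r$, the graded rings obtained from $R^{(r)}$ are $G$-isomorphic by a map preserving the degree. Unlike \cite{LL22}, we do not normalize filtrations by a shift. Our cones therefore contain an additional line, spanned by the degree.

\begin{defi}\label{adm}
Let $\Sigma$ be a finite non-empty set of valuations of $Q$, and put $\chi_\Sigma=\min_{v\in\Sigma}v$. For $v\in\Sigma$ let $\mathcal B_v$ be the image of the natural homomorphism $\gr_{\chi_\Sigma}Q\to\gr_vQ$. We call $\Sigma$ admissible on $Q$ if every $\mathcal B_v$ is finitely generated and has dimension $\dim Q$.
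\end{defi}

A graded domain is finitely generated if and only if one of its Veronese subrings is, and the dimensions then agree. So admissibility on $Q$ and on $Q^{(r)}$ are equivalent.

\subsection{Initial ideals}
Write $Q=P/I$, where $P=\CC[y_1,\dots,y_m]$ and the $y_i$ map to homogeneous elements of positive degree. A vector $c\in\RR^m$ gives a weight to each monomial. Let $\chi_c(a)$ be the maximum, over all polynomials representing $a$, of the lowest weight of a monomial. Let $\ini_cI$ be the ideal generated by the lowest weight parts of the elements of $I$. We use the following standard facts \cite{St,KM}.

\begin{itemize}
\item[(I1)] If $\bar a_1,\dots,\bar a_m$ generate $\gr_\chi Q$, then the $a_i$ generate $Q$, and $\chi=\chi_c$ with $c_i=\chi(a_i)$.
\item[(I2)] We have $\gr_{\chi_c}Q=P/\ini_cI$. The non-empty sets $\{c:\ini_cI=J\}$ are finitely many relatively open rational polyhedral cones, the \emph{Gr\"obner cones}. Each is defined by comparing the weights of the monomials in a reduced Gr\"obner basis.
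\item[(I3)] The ring $P/\ini_cI$ is equidimensional of dimension $\dim Q$.
\item[(I4)] If the graded ring $P$ and the Hilbert function of $I$ are fixed, only finitely many cones occur as Gr\"obner cones.
\end{itemize}

For (I3), take $c$ integral by (I2). The ring is then the quotient of the Rees algebra, which is a domain, by one element. For (I4), there are only finitely many monomial ideals with a given Hilbert function \cite{Ma}. This bounds the degrees in all reduced Gr\"obner bases, and (I2) applies.

We also use that a subsemigroup of a lattice is finitely generated if and only if the convex cone it generates is closed and rational polyhedral \cite[Section 2.1]{IW}.

\subsection{$G$-varieties}\label{sec-G}
Put $A=R^U$. It is graded by the pairs $u=(k,\lambda)$, where $k=k(u)$ is the degree and $\lambda$ is the $B$-weight. Let $M$ be the lattice and $\omega\subset M_\RR$ the cone generated by the weights of $A$. Then $\Lambda=M\cap\{k=0\}$ and $\Delta_L=\omega\cap\{k=1\}$. If $V_u$ denotes the simple $G$-module of highest weight $\lambda$, then
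$$R=\bigoplus_uV_u\otimes A_u.$$

Every rational $B$-eigenfunction on $X$ is a quotient of two $B$-eigenvectors in some $R_k$. In particular $K$ consists of the fractions $a/b$ with $a,b$ in the same $A_u$, and $\dim A=\operatorname{rk}M+c(X)$. Fix homogeneous fractions $e_u$ of weight $u\in M$ with $e_ue_{u'}=e_{u+u'}$. Then $A_u\subset Ke_u$, and the valuations of $A$ are the functions
\begin{equation}\label{val-A}
ge_u\mapsto w(g)+\ell(u),
\end{equation}
where $w$ is a valuation of $K$ and $\ell\in N:=\Hom(M,\RR)$. We need three known theorems.

\begin{thm}[{\cite{Po}, \cite[Theorem D.5]{Tim}}]\label{transfer}
A commutative algebra $Q$ with a rational $G$-action is finitely generated, reduced, or a domain if and only if $Q^U$ is. If $Q$ is a finitely generated domain, it is normal if and only if $Q^U$ is.
\end{thm}

\begin{thm}[{\cite[Theorems 3.1 and 3.4]{AH}}]\label{AH}
If $c(X)=1$ and $K=\CC(C)$ with $C$ smooth and projective, then
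$$A=\bigoplus_{u\in\omega\cap M}H^0(C,D(u))e_u,\qquad D(u)=\sum_xD_x(u)\,x.$$
Each $D_x$ is a minimum of finitely many rational linear forms, and almost all $D_x$ vanish. The degree of $D(u)$ is positive in the interior of $\omega$, and $D(u)\sim_\QQ0$ for every rational $u\in\omega$ with $\deg D(u)=0$. Conversely, any such $D$ on a solid rational polyhedral cone defines a finitely generated algebra of dimension $\operatorname{rk}M+1$.
\end{thm}

\begin{thm}[{\cite[Corollary 4.23]{ACF}; \cite{Lo} in the normal case}]\label{unique}
Let a connected reductive group act on a finitely generated domain $Q=\bigoplus_{\lambda\in S}V_\lambda$ with multiplicities one. Then $Q$ is determined up to equivariant isomorphism by the monoid $S$ and by the cone generated by all $\lambda+\lambda'-\nu$ with $V_\nu\subset V_\lambda\cdot V_{\lambda'}$.
\end{thm}

\subsection*{Notations}
\begin{itemize}
\item $M^{(r)}=\{u\in M: r\text{ divides }k(u)\}$.
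\item $\rho^\vee\in N$ is the restriction of half the sum of the positive coroots.
\item $H^0(C,E)=\{g\in K:\operatorname{div}g+E\ge0\}\cup\{0\}$ for a real divisor $E$.
\item $\Supp D$ is the finite set of $x$ with $D_x\not\equiv0$.
\item A cone is \emph{solid} if it has interior points.
\end{itemize}

\section{Classification of $G$-equivariant normal $\RR$-test configurations}

\subsection{Multiplication in the Kodaira ring}
Elements $a\in A_u$ and $b\in A_{u'}$ define a $G$-map $V_u\otimes V_{u'}\to R$. For a highest weight vector $\pi\in V_u\otimes V_{u'}$ of weight $u+u'+\mu$, let $m_\pi(a,b)\in A_{u+u'+\mu}$ be its image. The maps $m_\pi$ are bilinear and determine the multiplication of $R$. If $m_\pi(a,b)\neq0$, we call
$$\frac{m_\pi(a,b)}{ab}=ge_\mu$$
a \emph{tail}. Here $-\mu$ is a sum of positive roots. If $\mu=0$ the tail is a constant, and we call it trivial. Otherwise $\rho^\vee(\mu)<0$.

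\begin{lem}\label{tails}
Restriction to $A$ is a bijection from the equivariant filtrations of $R$ to the filtrations of $A$ satisfying $\chi(m_\pi(a,b))\ge\chi(a)+\chi(b)$ for all $\pi,a,b$. We have
$$\gr_\chi R=\bigoplus_uV_u\otimes\gr_\chi A_u,$$
and in this ring $m_\pi(\bar a,\bar b)$ is the class of $m_\pi(a,b)$ at level $\chi(a)+\chi(b)$. In particular, $\cV$ is the set of valuations of $A$ that are non-negative on all tails.
\end{lem}

\begin{proof}
The $G$-stable subspaces of $R_k$ are the sums $\bigoplus V_u\otimes H_u$ with $H_u\subset A_u$. The product of the $G$-modules generated by $a$ and by $b$ is generated by the $m_\pi(a,b)$. This gives the first two assertions. For the last, note that $\gr_\chi R$ is a domain if and only if $\gr_\chi A$ is, by Theorem \ref{transfer}.
\end{proof}

The lemma holds for any finitely generated graded $G$-domain in place of $R$. For a valuation $w$ of $K$ put
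\begin{align*}
\cV_w&=\{(h,\ell)\in\RR_{\ge0}\times N: hw(g)+\ell(\mu)\ge0\text{ for all tails }ge_\mu\},\\
\cZ&=\{\ell\in N:\ell(\mu)\ge0\text{ for all tails }ge_\mu\}.
\end{align*}
These are closed convex cones. A point $(h,\ell)$ stands for the valuation $ge_u\mapsto hw(g)+\ell(u)$. If $w$ is trivial, then $\cV_w=\RR_{\ge0}\times\cZ$ and $h$ plays no role. The cone $\cZ$ contains the image of the antidominant chamber of $G\times\CC^*$, so it is solid. Hence $\cV_w$ is solid as soon as it has a point with $h>0$.

The next fact is known \cite{Kn}. We include a short proof.

\begin{lem}\label{extend}
If $w$ is the restriction to $K$ of a divisorial valuation $\ord_E$ of $\CC(X)$, then some $v\in\cV$ lies over $w$.
\end{lem}

\begin{proof}
Regard $\ord_E$ as a valuation of $R$ by trivializing $L$ at its centre. The Lie algebra of $G$ acts on sections by first order differential operators. So there is an $n$ such that $\ord_E(\xi\sigma)\ge\ord_E(\sigma)-n$ for all homogeneous $\sigma$ and all negative simple root vectors $\xi$. Now $m_\pi(a,b)$ is a linear combination of products obtained by applying $-\rho^\vee(\mu)$ such root vectors in total to $a$ and $b$. Thus $\ord_E(ge_\mu)\ge n\rho^\vee(\mu)$ for every tail, and $\ord_E|_A-n\rho^\vee\in\cV$.
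\end{proof}

\subsection{The classification theorem}

\begin{thm}\label{class}
The map $\Sigma\mapsto\chi_\Sigma$ is a bijection from the subsets of $\cV$ that are admissible on $A$ to the equivariant $\RR$-test configurations with reduced central fibre. The elements of $\Sigma$ correspond to the irreducible components of the central fibre.
\end{thm}

\begin{proof}
If $\Sigma$ is admissible, then $\gr_{\chi_\Sigma}A$ is finitely generated and reduced by Lemma \ref{rees}(2). By Lemma \ref{tails} and Theorem \ref{transfer}, so is $\gr_{\chi_\Sigma}R$. Lemma \ref{rees}(2) also recovers $\Sigma$ from the restriction of $\chi_\Sigma$ to any $A^{(r)}$. So the map is well defined and injective.

Conversely, let $\chi$ be equivariant with $\gr_\chi R^{(r)}$ finitely generated and reduced. Lemma \ref{rees}(1) gives $\chi=\chi_{\Sigma'}$, where $\Sigma'$ has one valuation $v_\fp$ for each minimal prime $\fp$. The connected group $G$ fixes every $\fp$. By uniqueness it fixes $v_\fp$, so $\Sigma'\subset\cV$.

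The ring $\gr_\chi A^{(r)}$ is finitely generated and reduced. Parts (1) and (3) of Lemma \ref{rees} give a subset $\Sigma\subset\Sigma'$, admissible on $A^{(r)}$, with $\chi=\chi_\Sigma$ on $A^{(r)}$. By Lemma \ref{tails} this equality holds on $R^{(r)}$. Then Lemma \ref{rees}(3), applied to $R^{(r)}$, gives $\Sigma=\Sigma'$.
\end{proof}

If $X$ is spherical, $\Sigma$ is a set of linear forms. The ring $\mathcal B_v$ is then the semigroup algebra of the lattice points of the part of $\omega$ where $v=\min\Sigma$. Admissibility says that these parts are solid rational cones. This is \cite[Theorem 1.4]{LL22}.

As in \cite{LL22}, an $\RR$-test configuration is \emph{normal} if, for some $r$, the Rees algebra $\mathcal R=\bigoplus_{s\in\Gamma}t^{-s}\mathcal F^sR^{(r)}$ is integrally closed. Here $\Gamma$ is the group generated by the values of $\chi$ on $R^{(r)}$. The discrete case of the next proposition is standard, see \cite{BHJ}.

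\begin{prop}\label{normal}
An equivariant filtration $\chi$ is a normal $\RR$-test configuration if and only if, for some $\Sigma\subset\cV$ admissible on $A$, one of the following holds on a Veronese subring:
\begin{itemize}
\item $\chi=\chi_\Sigma$;
\item $\chi=\gamma\lfloor\chi_\Sigma/\gamma\rfloor$, where $\gamma>0$ and $\chi_\Sigma$ takes values in $\gamma\QQ$.
\end{itemize}
\end{prop}

\begin{proof}
Let $\chi$ be normal. The case $\Gamma=0$ is trivial. Suppose that $\Gamma$ is dense. If $\chi(\sigma^m)>m\chi(\sigma)$, choose $s\in\Gamma$ with $\chi(\sigma)<s\le\chi(\sigma^m)/m$. Then $t^{-s}\sigma$ is integral over $\mathcal R$ but is not in $\mathcal R$, a contradiction. So the central fibre is reduced and Theorem \ref{class} applies.

Otherwise we may rescale so that $\Gamma=\ZZ$. Let $E$ run over the components of $\{t=0\}$ in the normal variety $\operatorname{Spec}\mathcal R$. They are $G$-stable, and $t^{-s}\sigma\in\mathcal R$ if and only if $\ord_E(t^{-s}\sigma)\ge0$ for all $E$. Hence $\chi=\lfloor\chi'\rfloor$ with $\chi'=\min_E\ord_E/\ord_E(t)$. Let $d$ be a common multiple of the $\ord_E(t)$. The Rees algebra of $\chi'$ over $\frac1d\ZZ$ is integral over $\mathcal R$ and lies in a finite extension of its fraction field. So it is finitely generated. Since $\chi'$ is a minimum of valuations, its graded ring is reduced, and Theorem \ref{class} applies to $\chi'$.

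Conversely, let $\Sigma$ be admissible and $\Gamma\subset\RR$ a finitely generated subgroup. Extend each $v\in\Sigma$ to the normal ring $R[\Gamma]$ by $v(t^s)=s$, taking the minimum over homogeneous terms. The Rees algebra of $\chi_\Sigma$ over $\Gamma$ is cut out by the conditions $v\ge0$, so it is integrally closed. This gives normality in both cases. In the second case, the Rees algebra over $\gamma\ZZ$ is a Veronese subring of the one over $\frac\gamma d\ZZ$ for suitable $d$, so it is finitely generated.
\end{proof}

\subsection{Varieties of complexity one}
Let $c(X)=1$ and write $\cV_x=\cV_{\ord_x}$. Then $\cV$ consists of $\cZ$ and of the triples $(x,h,\ell)$ with $(h,\ell)\in\cV_x$ and $h>0$. Such triples exist for every $x$ by Lemma \ref{extend}.

Let $\Sigma\subset\cV$ be finite and non-empty. For $u\in\omega$ and $s\in\RR$ put
\begin{align*}
f(u)&=\min\{\ell(u):\ell\in\Sigma\cap\cZ\},\\
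D^\Sigma_x(u,s)&=\min\Big\{D_x(u),\ \min_{(x,h,\ell)\in\Sigma}\frac{\ell(u)-s}h\Big\},\qquad D^\Sigma(u,s)=\sum_xD_x^\Sigma(u,s)\,x,
\end{align*}
where an empty minimum is $+\infty$. By \eqref{val-A}, the filtration $\chi_\Sigma$ is given by
\begin{equation}\label{fil-one}
\mathcal F^sA_u=H^0(C,D^\Sigma(u,s))e_u\ \text{ if }s\le f(u),\qquad\mathcal F^sA_u=0\ \text{ otherwise}.
\end{equation}

To each $v\in\Sigma$ we attach a convex polyhedral cone $P_v$ and a concave piecewise linear map $E_v$ from $P_v$ to real divisors. If $v=\ell$ is central, put
$$E_v(u)=D^\Sigma(u,\ell(u)),\qquad P_v=\{u\in\omega:\ell(u)=f(u),\ \deg E_v(u)\ge0\}.$$
If $v=(x,h,\ell)$, write $s=hj+\ell(u)$ and put $E_v(u,j)=D^\Sigma(u,s)$ and
$$P_v=\{(u,j)\in\omega\times\RR: s\le f(u),\ D^\Sigma_x(u,s)=-j,\ \deg E_v(u,j)\ge0\}.$$
This cone is convex because $D_x^\Sigma(u,s)\le-j$ always holds.

\begin{thm}\label{class-one}
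The set $\Sigma$ is admissible on $A$ if and only if the following hold for every $v\in\Sigma$.
\begin{itemize}
\item[(A1)] The cone $P_v$ is solid and rational.
\item[(A2)] If $v$ is central, then $\deg E_v\not\equiv0$ on $P_v$, and each coefficient of $E_v|_{P_v}$ is a minimum of finitely many rational linear forms.
\item[(A3)] At every rational point $q\in P_v$ with $\deg E_v(q)=0$, the divisor $E_v(q)$ is rational and $E_v(q)\sim_\QQ0$.
\end{itemize}
\end{thm}

\begin{proof}
We use two facts about a real divisor $E$ on $C$. If $\deg E>0$, then $\lfloor mE\rfloor$ is base point free for $m\gg0$. If $\deg E=0$, then some $H^0(C,mE)$ with $m>0$ is non-zero if and only if $E$ is rational and $E\sim_\QQ0$.

\emph{Case 1: $v=(x,h,\ell)$.} The ring $\gr_vA$ is a monomial subalgebra of $\CC[M\times\ZZ]$, in which the class of $ge_u$ has exponent $(u,\ord_xg)$. By \eqref{fil-one}, $\mathcal B_v=\CC[S]$, where $S$ is the set of lattice points $(u,j)\in P_v$ such that some $g\in H^0(C,E_v(u,j))$ has $\ord_xg=j$. The coefficient of $E_v(u,j)$ at $x$ is $-j$. So a rational $q\in P_v$ has a positive multiple in $S$ if and only if $\deg E_v(q)>0$ or $E_v(q)\sim_\QQ0$.

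If (A1) and (A3) hold, then $S$ generates the cone $P_v$. Hence $S$ is finitely generated of rank $\operatorname{rk}M+1=\dim A$.

Conversely, suppose that $S$ is finitely generated of this rank. Then $P_v$ is solid. At an interior point we have
$$\deg E_v(u,j)\ge\deg E_v(u,j+\epsilon)+\epsilon>0$$
for small $\epsilon>0$. So the cone generated by $S$, which is closed and rational, contains all rational interior points of $P_v$. It therefore equals $P_v$. This gives (A1) and (A3).

\emph{Case 2: $v=\ell$ is central.} Now $\gr_vA=A$, and \eqref{fil-one} gives
$$\mathcal B_v=\bigoplus_{u\in P_v\cap M}H^0(C,E_v(u))e_u.$$
If (A1)--(A3) hold, this is finitely generated of dimension $\dim A$ by Theorem \ref{AH}.

Conversely, suppose that $\mathcal B_v$ has dimension $\operatorname{rk}M+1$ and is generated by finitely many $g_ie_{u_i}$. Then $P_v$ is solid and some graded piece has dimension at least two. So $\deg E_v\not\equiv0$, and by concavity $\deg E_v>0$ in the interior of $P_v$. As in Case 1, the $u_i$ generate the cone $P_v$, which gives (A1) and (A3).

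Finally let $u$ be a rational interior point and $y\in C$. The least order at $y$ of an element of weight $mu$, divided by $m$, tends to $-E_{v,y}(u)$. Computing the same limit from the generators gives
$$-E_{v,y}(u)=\min\Big\{\sum t_i\ord_yg_i:\ t_i\ge0,\ \sum t_iu_i=u\Big\}.$$
By continuity this holds on all of $P_v$. The right side is convex and rational piecewise linear, which gives (A2).
\end{proof}

Theorem \ref{class}, Proposition \ref{normal} and Theorem \ref{class-one} together prove Theorem \ref{main-5}.

\section{Central fibres of $G$-equivariant $\RR$-test configurations}

\subsection{Central fibres and faces}
In this subsection the complexity is arbitrary. Fix a valuation $w$ of $K$. All valuations $(h,\ell)\in\RR_{>0}\times N$ of $A$ define the same flag of subspaces in each $A_u$. Their graded rings are therefore one and the same $M$-graded algebra, which we denote by $\gr_wA$. For $v\in\cV_w$ let $T(v)$ be the set of non-trivial tails on which $v$ vanishes. We regard a tail $ge_\mu$ as the linear form $(h,\ell)\mapsto hw(g)+\ell(\mu)$.

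\begin{thm}\label{faces}
Let $v\in\cV_w$ be a point with $h>0$.
\begin{enumerate}
\item $v$ is an $\RR$-test configuration if and only if $\gr_wA$ is finitely generated. It is special if and only if, in addition, some $\gr_wA^{(r)}$ is normal.
\item If $\gr_wA$ is finitely generated, then $\cV_w$ is polyhedral, and it is rational if $w$ takes integer values. The cone $\Theta(v):=\cV_w^\vee\cap v^\perp$ is generated by $T(v)$. The graded $G$-algebra $\gr_vR$ depends only on the face containing $v$ in its relative interior.
\end{enumerate}
\end{thm}

\begin{proof}
Part (1) follows from $(\gr_vR)^U=\gr_wA$ and Theorem \ref{transfer}. We prove (2).

\emph{Step 1: The multiplication.} The $G$-module $\gr_vR=\bigoplus V_u\otimes\gr_wA_u$ does not depend on $v$. By Lemma \ref{tails}, $m_\pi(\bar a,\bar b)=\overline{m_\pi(a,b)}$ if the corresponding tail is trivial or lies in $T(v)$, and $m_\pi(\bar a,\bar b)=0$ otherwise. So the multiplication depends only on $T(v)$. Since tails are non-negative on $\cV_w$, the set $T(v)$ is constant on the relative interior of each face.

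\emph{Step 2: A common presentation.} Choose $a_i=g_ie_{u_i}\in A$ of positive degree, $1\le i\le m$, whose classes generate $\gr_wA$. Put $P=\operatorname{Sym}(\bigoplus_iV_{u_i})$. Let $P\to R$ be the $G$-homomorphism sending the highest weight vector $y_i\in V_{u_i}$ to $a_i$, and let $I$ be its kernel. Define a linear map
$$c:\RR\times N\to\RR^m,\qquad c_i(h,\ell)=hw(g_i)+\ell(u_i),$$
and give all variables in $V_{u_i}$ the weight $c_i$.

The $G$-modules generated by the $\bar a_i$ generate a $G$-stable subalgebra of $\gr_vR$ containing all $U$-invariants. This subalgebra is therefore all of $\gr_vR$. By (I1) and (I2), we have $R=P/I$, $v=\chi_{c(v)}$, and $\ini_{c(v)}I$ is the kernel of $P\to\gr_vR$. By Step 1 this kernel depends only on $T(v)$.

\emph{Step 3: Polyhedrality.} For $\epsilon>0$ the point $v-\epsilon\rho^\vee$ lies in $\cV_w$, and $T(v-\epsilon\rho^\vee)=\emptyset$. Let $J$ be the initial ideal shared by all points of $\cV_w$ with $h>0$ and $T=\emptyset$. Put
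$$\Omega=\{v'\in\RR_{>0}\times N:\ini_{c(v')}I=J\}.$$
By (I2), $\Omega$ is defined by finitely many linear equations and strict inequalities. Letting $\epsilon\to0$, we see that $\overline\Omega$ contains all points of $\cV_w$ with $h>0$. These are dense in $\cV_w$, so $\cV_w\subset\overline\Omega$.

We claim that $\Omega\subset\cV_w$. Let $v'\in\Omega$. Then $\chi=\chi_{c(v')}$ is an equivariant filtration of $R$ with $\gr_\chi R=P/J$. By the choice of $J$, the images of the $y_i$ are non-zero and generate $(P/J)^U$. Hence $\chi(a_i)=c_i(v')=v'(a_i)$, and the classes of the $a_i$ generate $\gr_\chi A$. They also generate $\gr_{v'}A=\gr_wA$. By (I1), $\chi|_A=v'$. So $v'$ is the restriction of an equivariant filtration, and $v'\in\cV_w$ by Lemma \ref{tails}. This proves the claim, and hence
\begin{equation}\label{grobner}
\cV_w=\overline\Omega.
\end{equation}
Thus $\cV_w$ is polyhedral. It is rational when $c$ is.

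\emph{Step 4: The facets.} Since $\cV_w$ is solid, $\Omega$ is open. A boundary point $v'$ of $\cV_w$ with $h>0$ is therefore not in $\Omega$, so $T(v')\neq\emptyset$. It follows that every facet other than $\{h=0\}$ is defined by a tail. The cone $\Theta(v)$ is generated by the inner normals of the facets through $v$. So it is generated by $T(v)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-1}]
Only (3) remains. For trivial $w$ we have $\gr_wA=A$, which is finitely generated and normal. So every $\ell\in\cZ$ is special, and its central fibre $\mathcal X_0$ depends only on its face.

By Step 1, the non-trivial tails of $\gr_\ell R$ are the elements of $T(\ell)$. By Step 4, the central cone of $\gr_\ell R$ is therefore $\cZ+\RR\ell$. Modulo the line spanned by the degree, this is the set of $G$-invariant valuations of $\CC(\mathcal X_0)$ that are trivial on $\CC(\mathcal X_0)^B$, viewed in $\Hom(\Lambda,\RR)$. So it is an invariant of the $G$-variety $\mathcal X_0$. The largest linear subspace of $\cZ+\RR\ell$ is the span of the face of $\ell$. Hence distinct faces give non-isomorphic $G$-varieties.
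\end{proof}

\subsection{Combinatorial data of the central fibre}
For the rest of Section 4 let $c(X)=1$. For $w=\ord_x$ we have $\gr_wA=\CC[S_x]$, where
\begin{align*}
S_x&=\{(u,\ord_xg): u\in\omega\cap M,\ 0\ne g\in H^0(C,D(u))\}\\
&\subset P_x:=\Big\{(u,j)\in\omega\times\RR:-D_x(u)\le j\le\sum_{y\ne x}D_y(u)\Big\}.
\end{align*}
Put $S_x^{(r)}=S_x\cap(M^{(r)}\times\ZZ)$. By Riemann--Roch this semigroup generates the group $M^{(r)}\times\ZZ$.

\begin{proof}[Proof of Theorem \ref{main-2}]
Apply Theorem \ref{class-one} to $\Sigma=\{v\}$. Then $P_v=P_x$ and $E_v(u,j)=D(u)-(D_x(u)+j)x$. Condition (A1) always holds, and (A3) is $({\rm T}_x)$. This proves the first assertion.

Assume $({\rm T}_x)$, which is automatic on $\PP^1$. By Theorem \ref{faces}(1), $v$ is special if and only if, for some $r$,
\begin{equation}\label{sat}
S_x^{(r)}=P_x\cap(M^{(r)}\times\ZZ).
\end{equation}

Suppose that $C$ has positive genus. Given $r$, choose $u\in\omega\cap M^{(r)}$ with $D(u)$ integral and $D(u)\sim dx$, $d\ge1$. Put $j=d-1-D_x(u)$. Then $(u,j)\in P_x$ and $E_v(u,j)\sim x$. Since $x$ is a base point of $|x|$, we have $(u,j)\notin S_x$. So \eqref{sat} fails.

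Suppose that $C=\PP^1$. The argument is now that of \cite{IS}. We have
\begin{equation}\label{S-rational}
S_x=\Big\{(u,j)\in(\omega\cap M)\times\ZZ:-D_x(u)\le j\le\sum_{y\neq x}\lfloor D_y(u)\rfloor\Big\}.
\end{equation}
Fix $u_0\in M$ of degree one, so that $M^{(r)}=\Lambda+\ZZ ru_0$. If $({\rm N}_x)$ holds and $r$ is sufficiently divisible, then for each $u\in\omega\cap M^{(r)}$ at most one $D_y(u)$ with $y\ne x$ is not an integer. This gives \eqref{sat}.

If $({\rm N}_x)$ fails on a chamber $\sigma$, let $D^\sigma$ be the linear extension of $D|_\sigma$. A group is not a union of two proper subgroups. So there is $\lambda\in\Lambda$ such that $D^\sigma_y(\lambda)\notin\ZZ$ for two points $y\neq x$. After changing the sign of $\lambda$ if necessary, the fractional parts of the $D^\sigma_y(\lambda)$, $y\ne x$, have sum at least one. Given $r$, take $u_1\in M^{(r)}$ in the interior of $\sigma$ with $D(u_1)$ integral. Put $u=mu_1+\lambda$ with $m\gg0$, and $j=\lfloor\sum_{y\ne x}D_y(u)\rfloor$. Then $(u,j)\in P_x\setminus S_x$, so \eqref{sat} fails.
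\end{proof}

We regard $\Theta(v)$ as a cone in $M_\RR\times\RR$, where $(u,j)$ pairs with $(h,\ell)$ by $hj+\ell(u)$. The ring $R^{(r)}$ has the same cones $\cV_x$ as $R$. So $\Theta(v)$ is also generated by the tails of $R^{(r)}$ on which $v$ vanishes.

\begin{prop}\label{iso}
Let $v=(x,h,\ell)$ and $v'=(x',h',\ell')$ be non-central equivariant $\RR$-test configurations. Their central fibres are isomorphic as polarized $G$-varieties if and only if, for some $r$, there is an automorphism $\varphi(u,j)=(u,\pm j+n(u))$ of the group $M^{(r)}\times\ZZ$ such that
$$\varphi(S_x^{(r)})=S_{x'}^{(r)},\qquad\varphi(\Theta(v))=\Theta(v').$$
\end{prop}

\begin{proof}
By Theorem \ref{faces} we may move $v$ and $v'$ within their faces and assume that they are integral. Put $Q=\gr_vR^{(r)}$ and $Q'=\gr_{v'}R^{(r)}$. Then $Q$ is a direct sum of simple $G$-modules $Q_q$ indexed by $q\in S_x^{(r)}$. The product $Q_{q_1}Q_{q_2}$ is a sum of modules $Q_{q_3}$, and the differences $q_3-q_1-q_2$ that occur generate $\Theta(v)$. The same holds for $Q'$.

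Suppose that $\varphi$ exists. The linear form $v'\circ\varphi$ vanishes on $\Theta(v)$, so it defines a $G$-invariant algebra grading of $Q$. Grade $Q'$ by $v'$. Together with the degree, this gives actions of $G\times\CC^*\times\CC^*$ on $Q$ and $Q'$. The map $(u,j)\mapsto(u,h'j+\ell'(u))$ is injective, so both actions are multiplicity free. They have the same weight monoid and the same cone, namely the images of $S_{x'}^{(r)}$ and of $-\Theta(v')$. By Theorem \ref{unique}, $Q\cong Q'$.

Conversely, suppose that $Q\cong Q'$. The degree preserving $G$-automorphisms of $Q$ form a linear algebraic group. Choose a maximal torus $\mathbb T$ in it containing the one-parameter subgroup given by the $v$-grading. Choose $\mathbb T'$ for $Q'$ in the same way. Maximal tori are conjugate, so we may assume that the isomorphism carries $\mathbb T$ to $\mathbb T'$.

The weights $hj+\ell(u)$ on the weight $u$ part of $Q^U$ are distinct. So the lines $Q_{(u,j)}^U$ are exactly the eigenspaces of $\mathbb T$ on that part. The isomorphism therefore induces a semigroup isomorphism $S_x^{(r)}\to S_{x'}^{(r)}$ that preserves $u$. It extends to an automorphism $\varphi$ of the stated form. By the first paragraph, $\varphi(\Theta(v))=\Theta(v')$.
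\end{proof}

\subsection{The finiteness theorem}
We first control the cones $\cV_x$ as $x$ varies.

\begin{lem}\label{cones}
If $C=\PP^1$, only finitely many distinct cones $\cV_x\subset\RR\times N$ occur. If $C$ has positive genus, then $\cV_x=\RR_{\ge0}\times\cZ$ for all but finitely many $x$.
\end{lem}

\begin{proof}
Let $C=\PP^1$. By \eqref{S-rational}, $S_x$ is the same semigroup for all $x\notin\Supp D$. Fix generators $(u_i,j_i)$ of it. For each such $x$, carry out Step 2 of the proof of Theorem \ref{faces} with elements $a_i=g_ie_{u_i}$ satisfying $\ord_xg_i=j_i$. The ring $P$ and the map $c$ do not depend on $x$. The ideal $I$ does, but its Hilbert function does not, since $P/I\cong R$. By (I4) and \eqref{grobner}, only finitely many cones occur.

Let $C$ have positive genus. Orbits of $G$ are unirational, so the rational map $X\dashrightarrow C$ is $G$-invariant. For almost all $x$, the closure of a component of the fibre over $x$ is a $G$-stable prime divisor $E$ with $\ord_E|_K=\ord_x$ and $\ord_E(e_u)=0$ for all $u$. Indeed, the first property follows from generic smoothness, and the second need only be checked on a basis of $M$. For such $x$ we have $(1,0)\in\cV_x$, and so $\RR_{\geq0}\times\cZ\subset\cV_x$.

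By Step 4 of the proof of Theorem \ref{faces}, $\cZ$ is cut out by finitely many tails $g_ie_{\mu_i}$. The opposite inclusion holds whenever all $\ord_xg_i$ vanish.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-3}]
Let $C_0$ be the set of $x$ satisfying $({\rm T}_x)$. By Theorems \ref{main-1} and \ref{main-2}, every integral central fibre comes from $\cZ$ or from a cone $\cV_x$ with $x\in C_0$. Each of these cones contributes finitely many. So we may assume that there is a point $x_0\in C_0$, and we may discard finitely many points of $C_0$, in particular those in $\Supp D$. Since $\deg D\not\equiv0$,
\begin{equation}\label{packet}
C_0=\{x\in C: x-x_0\text{ is torsion in }\operatorname{Pic}^0(C)\}.
\end{equation}

\emph{Case 1: $C=\PP^1$.} By \eqref{S-rational} and Lemma \ref{cones}, there are finitely many pairs $(S_x,\Theta(v))$. Proposition \ref{iso} gives finiteness. This also proves (1), because in positive genus only central valuations are special.

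\emph{Case 2: $C$ has genus at least two.} Such a curve, embedded in its Jacobian, contains only finitely many torsion points \cite{Ra}. So $C_0$ is finite by \eqref{packet}.

\emph{Case 3: $C$ is elliptic and $\deg D$ is constant on $\Delta_L$.} Then $\deg D$ is linear and vanishes on $\Lambda$. The $D_y$ are concave with linear sum, so each is linear. Extend $D$ linearly to $M$, and put
$$d(u)=\deg\lfloor D(u)\rfloor,\qquad\theta_x(u)=\big[\lfloor D(u)\rfloor-d(u)x\big]\in\operatorname{Pic}^0(C).$$
Let $x\in C_0\setminus\Supp D$. By Riemann--Roch, a pair $(u,j)$ with $u\in\omega\cap M$ and $j\ge0$ lies in $S_x$ if and only if one of the following holds:
\begin{itemize}
\item $j\le d(u)-2$;
\item $j=d(u)-1$ and $\theta_x(u)\ne0$;
\item $j=d(u)$ and $\theta_x(u)=0$.
\end{itemize}
So $S_x$ depends only on the zero set of $\theta_x$.

Let $M'\subset M$ be the sublattice of finite index on which $D$ is integral. We have $\theta_x(u+u')=\theta_x(u)+\theta_x(u')$ for $u'\in M'$, and $\theta_x(M')$ is finite by $({\rm T}_x)$. Hence $\theta_{x_0}$ takes finitely many values on $M$. Also, $d$ is bounded on $\Lambda$, and
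$$\theta_x(\lambda)=\theta_{x_0}(\lambda)+d(\lambda)[x_0-x].$$
Therefore, after discarding finitely many $x$, the zeros of $\theta_x$ in $\Lambda$ are the $\lambda$ with $d(\lambda)=0$ and $\theta_{x_0}(\lambda)=0$. This set does not depend on $x$.

Let $x,x'$ be two of the remaining points, and let $u_0\in M$ have degree one. Choose $r$ with $ru_0\in M'$ and $\theta_x(ru_0)=\theta_{x'}(ru_0)=0$. Then $\theta_x$ and $\theta_{x'}$ have the same zeros in $M^{(r)}=\Lambda+\ZZ ru_0$. So $S_x^{(r)}=S_{x'}^{(r)}$. By Lemma \ref{cones} and Proposition \ref{iso}, almost all points of $C_0$ contribute the same finite set of central fibres.

\emph{Case 4: $C$ is elliptic and $\deg D$ is not constant on $\Delta_L$.} There are a chamber $\sigma$ and $\lambda\in\Lambda$ such that $D^\sigma(\lambda)$ is integral of degree $d\neq0$. For $x\in C_0\setminus\Supp D$ put
$$\eta_x=[D^\sigma(\lambda)-dx]=[D^\sigma(\lambda)-dx_0]+d[x_0-x].$$
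By \eqref{packet} these are infinitely many torsion classes, so their orders are unbounded. We show that some central fibre over $x$ has a normalization map with a fibre of cardinality at least the order of $\eta_x$. The largest cardinality of such a fibre is a finite invariant of the abstract variety, so this proves (3).

Take an integral point $v$ in the interior of $\cV_x$, so that $T(v)=\emptyset$. Then $\gr_vR=\bigoplus_{q\in S_x}V_q$ is multiplicity free for $\tilde G=G\times\CC^*\times\CC^*$, and $V_qV_{q'}=V_{q+q'}$. By Theorem \ref{unique} it is the corresponding subalgebra of $\CC[\tilde G/U]$. By \cite{VP}, its normalization is the sum of the $V_q$ over $q\in P_x\cap(M\times\ZZ)$.

The chambers are also the maximal domains of linearity of $\deg D$. So $\Phi=\{(u,\deg D(u)):u\in\sigma\}$ is a facet of $P_x$. In both rings, the $V_q$ with $q\notin\Phi$ span a prime ideal. These ideals define a subvariety $Y\subset\mathcal X_0$ and a subvariety $Y'$ of the normalization, with a finite surjection $Y'\to Y$. Let $\delta$ be its degree.

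The point $q=(\lambda,d)$ is a difference of two lattice points of $\Phi$ of the same degree. So it is the weight of a rational function on $Y'$ that is an eigenvector of the Borel subgroup of $\tilde G$. The norm of this function is an eigenfunction on $Y$ of weight $\delta q$. Hence $\delta q$ lies in the group generated by $S_x\cap\Phi$.

If $(u,j)\in S_x\cap\Phi$ is realized by $g$, then $\operatorname{div}g+D(u)$ is effective of degree $j$ and has coefficient $j$ at $x$. So it equals $jx$. Thus $D^\sigma(u)\sim jx$ on the whole group generated by $S_x\cap\Phi$. Applied to $\delta q$, this gives $\delta\eta_x=0$. A general fibre of $Y'\to Y$ has $\delta$ points, and the proof is complete.
\end{proof}

\begin{rem}
The exceptional case occurs for smooth surfaces. Let $C$ be elliptic, $X=\PP(\mathcal O_C(x_0)\oplus\mathcal O_C(2x_0))$ and $L=\mathcal O_X(1)$, with $G=\CC^*$ acting along the fibres. Then $\omega=\{0\le\lambda\le k\}$ and $D(k,\lambda)=(k+\lambda)x_0$.
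\end{rem}

\section{Applications}

\subsection{A characterization of complexity at most one}
A $\QQ$-Fano variety has finitely generated class group and Cox ring, by \cite{BCHM} applied to a small $\QQ$-factorialization.

\begin{proof}[Proof of Theorem \ref{main-4}]
If $c(X)=0$, apply Theorem \ref{main-1}. Let $c(X)=1$, and let $\tilde X\to C$ be a resolution of $X\dashrightarrow C$. The map $\operatorname{Pic}^0(C)\to\operatorname{Pic}(\tilde X)$ has finite kernel. Its target is finitely generated because $\operatorname{Cl}(X)$ is. So $C=\PP^1$, and Theorem \ref{main-3} gives finiteness.

Now let $c=c(X)\ge2$, and let $Y$ be a smooth projective model of $K$. The map $X\dashrightarrow Y$ is a smooth morphism on a $B$-stable open subset of $X$. Let $H\subset Y$ be a smooth irreducible very ample divisor meeting the image of this subset. Let $E\subset X$ be the closure of a component of the preimage of $H$. Then $E$ is $B$-stable, and $w:=\ord_E|_K=\ord_H$.

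By the hypothesis on the Cox ring, the algebra
$$\bigoplus_{k,j\ge0}H^0(X_{\rm reg},L^k(-jE))$$
is finitely generated. After passing to a finite cover of $G$ we can linearize $\mathcal O(E)$ on $X_{\rm reg}$, so that $G$ acts on this algebra. The canonical section of $\mathcal O(E)$ is $U$-invariant. Hence the algebra of $U$-invariants is $\bigoplus_{k,j\ge0}\{a\in R_k^U:\ord_Ea\ge j\}$. It is finitely generated by Theorem \ref{transfer}, and so is its quotient $\gr_wA$.

By Lemma \ref{extend} and Theorem \ref{faces}, some equivariant $\RR$-test configuration lies over $w$. Let $\mathcal X_0$ be its central fibre. The field $\CC(\mathcal X_0)^B$ consists of the quotients of elements of $\gr_wA$ of equal weight in $M$. So it is the fraction field of $\gr_wK=\CC(H)[z^{\pm1}]$, which is $\CC(H\times\PP^1)$. Therefore
$$h^0(H\times\PP^1,\Omega^{c-1})=h^0(H,K_H)$$
is an invariant of the $G$-variety $\mathcal X_0$. It is at least $h^0(Y,K_Y+H)-h^0(Y,K_Y)$, so it is unbounded as $H$ varies. Thus there are infinitely many central fibres.

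For the last assertion take $X=\PP^c\times G/B$, with $G$ acting on the second factor. Let $H=\{F=0\}\subset\PP^c$ be a smooth hypersurface. The invariant valuation $\ord_{H\times G/B}$ has central fibre
$$\Proj\big((\CC[z_0,\dots,z_c]/(F))[t]\big)\times G/B,\qquad\deg t=\deg F.$$
This is a normal variety because $c\ge2$. The invariant $h^0(H,K_H)$ is again unbounded.
\end{proof}

\subsection{Iterated degenerations}
A special central fibre is again a polarized $G$-variety of the same complexity, so the process can be repeated. The limit of the K\"ahler--Ricci flow, for instance, is reached in two steps \cite{HL,BLXZ}.

\begin{coro}
If $c(X)=1$, only finitely many polarized $G$-varieties can be reached from $(X,L)$ by chains of equivariant special $\RR$-test configurations of arbitrary length.
\end{coro}

\begin{proof}
By Theorem \ref{main-3}(1) each step has finitely many outcomes. So it suffices to bound the length of a chain whose consecutive terms are not isomorphic. Fix such a chain. After replacing $L$ by a multiple, its Kodaira rings $R^i$ are generated in degree one, and $R^{i+1}$ is the graded ring of a filtration of $R^i$. Write $R^i=\operatorname{Sym}(W)/I^i$, where $W$ is the $G$-module $R_1$.

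By (I1) and (I2), we may take $I^{i+1}$ to be the limit of $I^i$ in the Hilbert scheme under a one-parameter subgroup of the group ${\rm GL}(W)^G$. It does not lie in the orbit of $I^i$, so its stabilizer has larger dimension.

The stabilizer of $I^i$ is the group of degree preserving $G$-automorphisms of $R^i$. It acts faithfully on $(R^i)^U$, and it acts on the curve attached to $R^i$. An element acting trivially on the curve multiplies each finite dimensional weight space of $(R^i)^U$ by a rational function, which must be constant. So the kernel of the action on the curve has dimension at most $\operatorname{rk}M$. Hence all the stabilizers have dimension at most $\operatorname{rk}M+3$, which bounds the length of the chain.
\end{proof}

\section{Appendix: A lemma on filtrations}

The following is a form of Rees' valuation theorem. Versions for test configurations and for real filtrations appear in \cite{BHJ,In}. We give a direct proof of the multigraded statement used above.

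\begin{lem}\label{rees}
Let $Q$ be as in Section \ref{sec-fil}.
\begin{enumerate}
\item Suppose that $\gr_\chi Q$ is finitely generated and reduced. For each minimal prime $\fp$ of it, there is a unique valuation $v_\fp$ with $v_\fp(a)=\chi(a)$ whenever $\bar a\notin\fp$. The $v_\fp$ are distinct, they form an admissible set, and their minimum is $\chi$.
\item If $\Sigma$ is admissible, then $\chi_\Sigma$ satisfies the hypothesis of {\rm(1)}, and $\Sigma=\{v_\fp\}$.
\item If $\chi$ is as in {\rm(1)} and $\chi=\chi_\Sigma$ for a finite set $\Sigma$ of valuations, then $\Sigma$ contains every $v_\fp$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Minimal primes are homogeneous. Choose a homogeneous $\tau\in Q$ whose class lies in every minimal prime except $\fp$, and not in $\fp$. Then $\bar\tau\fp=0$. For a homogeneous $a\neq0$ put
$$d_m=\chi(a\tau^m)-m\chi(\tau).$$
If $\overline{a\tau^m}\in\fp$, then $d_{m+1}>d_m$. Otherwise $d_{m+1}=d_m$ and $\overline{a\tau^{m+1}}\notin\fp$. We show that the second alternative eventually occurs.

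First, the sequence is bounded. The classes of the elements of $aQ$ span an ideal of $\gr_\chi Q$. Its quotient has the Hilbert function of $Q/aQ$, so it has dimension less than $\dim Q$. By (I3) this ideal is not contained in $\fp$. Choose a homogeneous $b$ with $\overline{ab}\notin\fp$. Then
$$\chi(ab)+m\chi(\tau)=\chi(ab\tau^m)\ge\chi(a\tau^m)+\chi(b),$$
so $d_m\le\chi(ab)-\chi(b)$.

Second, the sequence lies in a discrete set. Write $Q=P/I$ and $\chi=\chi_c$ as in (I1). Take a Gr\"obner basis of $I$ for an order in which, within each degree, monomials of smaller weight lead. Division by this basis never lowers weights. So the value of $\chi$ on an element is the lowest weight in its normal form.

Consider the elements of the basis and the normal forms of $a$ and $\tau$. In each of these polynomials, subtract the lowest weight from the weight of every monomial. Let $\Xi$ be the monoid generated by the finitely many non-negative numbers obtained. Reducing the product of the normal forms shows that $d_m\in\chi(a)+\Xi$. Bounded subsets of $\Xi$ are finite, so $d_m$ is eventually constant.

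Put $v_\fp(a)=\lim d_m$. The ultrametric inequality passes to the limit. Since $\fp$ is prime and $\overline{a\tau^m}\notin\fp$ for $m\gg0$, the function $v_\fp$ is additive on products. Thus it is a valuation. We have $v_\fp\ge\chi$, with equality at $a$ exactly when $\bar a\notin\fp$. Uniqueness follows by evaluating on $\tau$ and on $a\tau^m$.

The minimal primes have zero intersection, so $\chi=\min v_\fp$. Finally, $\mathcal B_{v_\fp}=(\gr_\chi Q)/\fp$ is finitely generated, and it has dimension $\dim Q$ by (I3).

(3) For $v\in\Sigma$ let $\fp_v$ be the kernel of $\gr_\chi Q\to\gr_vQ$. These are prime ideals with zero intersection. So every minimal prime $\fp$ equals some $\fp_v$. Then $v=v_\fp$ by uniqueness.

(2) The ring $\gr_{\chi_\Sigma}Q$ embeds in $\prod_v\mathcal B_v$, so it is reduced. Lift finitely many generators of each $\mathcal B_v$. The product is a finite module over the subalgebra generated by the lifts, and hence so is $\gr_{\chi_\Sigma}Q$. Thus this ring is finitely generated, of dimension $\dim Q$. Since $\dim\mathcal B_v=\dim Q$, every $\fp_v$ is minimal, and $v=v_{\fp_v}$ by uniqueness. Together with (3) this gives $\Sigma=\{v_\fp\}$.
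\end{proof}

\end{document}
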